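# Graph products with operators: proper actions on $L_p$, amalgams over retracts, and graph-wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín and Dreesen proved that a graph product acts properly on an $L_p$-space if and only if its vertex groups do. We prove an equivariant version, in which a second group permutes the vertex groups and acts on them by automorphisms. It follows that the Haagerup property and its $L_p$-analogues are stable under amalgamation over retracts, and that all even Artin groups of FC type have the Haagerup property. We also characterize the Haagerup property for all graph-wreath products, and show that acting properly on some $L_p$-space is stable under wreath products. The main tool is a cocycle that deletes syllables at random.

## 1. Introduction

Groups are countable and discrete unless stated otherwise, and $1\le p<\infty$. A group has **property $PL_p$** if it has a proper affine isometric action on an $L_p$-space. Thus $PL_2$ is the Haagerup property. A subgroup $L\le H$ is **co-Haagerup** if $H/L$ carries a proper $H$-invariant conditionally negative definite kernel.

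### Known results

*Graph products.* Antolín and Dreesen [AD] proved that a graph product over a countable graph has $PL_p$ if and only if its vertex groups do. Other proofs are in [Ge] and, for $p=2$ and finite graphs, in [DG]. Genevois [Ge] extended the theorem to suitable actions on quasi-median graphs. His results cover diagram products, and right-angled graphs of groups in which no nontrivial automorphism is induced on a factor.

*Amalgams.* Stability under amalgamation over finite subgroups is in [CCJJV] for $p=2$. Versions for other $p$ are due to Arnt and Pillon (see [Ar]). Gal [Ga] gave partial results for infinite edge groups, where stability fails in general.

*Wreath products.* Cornulier, Stalder and Valette [CSV] proved that $A\wr_{H/L}H$ is Haagerup if $A$ and $H$ are Haagerup and $L$ is co-Haagerup. Chifan and Ioana [CI] proved the converse for normal $L$ and $A\ne1$. Brothier [Br] found further examples using Thompson's groups. Arnt [Ar] obtained $PL_p$, for $p\notin\{1,4,6,\dots\}$, when $A$ has $PL_p$ but $H$ is still Haagerup and $L$ co-Haagerup.

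*Artin groups.* The Haagerup property is known for cocompactly cubulated Artin groups. Haettel [Hae] proved it for several triangle-free classes, including those with no label $3$.

### New results

Let $\Gamma$ be a simplicial graph with nonempty countable vertex set $X$, and let $G$ be the graph product of groups $(G_x)_{x\in X}$. Let a group $H$ act on $\Gamma$, and on $G$ by automorphisms, with $h(G_x)=G_{hx}$. Throughout,
$$W=G\rtimes H .$$
The stabilizer $H_x$ may act on $G_x$ in any way.

**Theorem 1.** *Suppose the $H$-orbits in $X$ are finite. Then $W$ has $PL_p$ if and only if $G_x\rtimes H_x$ has $PL_p$ for every $x$.*

The main theorem of [AD] is the case $H=1$. Already the graph with two vertices and no edge leads to a new permanence property. Recall that a *virtual retract* is a retract of a finite-index subgroup.

**Corollary 2.** *Let $L$ be a retract of $A$ and a virtual retract of $B$. Then $A*_LB$ has $PL_p$ if and only if $A$ and $B$ do.*

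**Corollary 3.** *An even Artin group has $PL_p$ if and only if the subgroups defined by the cliques of its defining graph do. Every even Artin group of FC type has $PL_p$ for all $p$, and in particular is Haagerup.*

Theorem 1 comes from a criterion with no hypothesis on the action. For an orbit $O\subseteq X$, put $\Sigma_O=\bigcup_{x\in O}G_x$.

**Theorem 4.** *The group $W$ has $PL_p$ if and only if $H$ has $PL_p$ and, for each orbit $O$, there is an affine isometric action of $W$ on an $L_p$-space for which $g\mapsto\|g\cdot0\|$ is proper on the subset $\Sigma_O$.*

*In particular, if $(\bigoplus_xG_x)\rtimes H$ has $PL_p$, then so does $W$.*

Call $W$ a **graph-wreath product** (compare [KM]) if each $G_x$ is nontrivial and centralized by $H_x$. Complete graphs give permutational wreath products. Edgeless graphs give, for instance, the amalgams $H*_L(L\times A)$. Let $C_\Gamma$ be the right-angled Coxeter group of $\Gamma$, with generators $s_x$.

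**Theorem 5.** *Let $W$ be a graph-wreath product.*

(a) *$W$ has $PL_p$ if and only if $C_\Gamma\rtimes H$ and all the $G_x$ have $PL_p$.*

(b) *Suppose the stabilizers $H_x$ are finite and the $G_x$ have $PL_p$. If $H$ has $PL_r$ for some $1\le r<p$, then $W$ has $PL_p$. If $\Gamma$ is locally finite, $r=p$ is also allowed.*

Put $\mathsf p(Q)=\inf\{p\geq 1:Q\text{ has }PL_p\}$. Since $PL_r$ implies $PL_p$ for $r\le p$ [MS, Theorem 1], part (b) gives
$$\mathsf p(A\wr H)=\max\{\mathsf p(A),\mathsf p(H)\}.$$
For example, by [Yu], $\mathbb Z\wr H$ acts properly on some $L_p$-space for every hyperbolic group $H$, including those with property (T).

For $p=2$ we give an intrinsic criterion. A *state* on $C_\Gamma$ is a positive definite function $\varphi$ with $\varphi(1)=1$. We use the norm of the dual of the full group $C^*$-algebra, and put $(h\varphi)(g)=\varphi(h^{-1}gh)$.

**Theorem 6.** *Let $W$ be a graph-wreath product.*

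(a) *$W$ is Haagerup if and only if $H$ and all the $G_x$ are Haagerup and the following holds.*

> **(S)** *There are states $\varphi_n$ on $C_\Gamma$ such that $\|h\varphi_n-\varphi_n\|\to0$ for all $h\in H$, $\varphi_n(s_x)\to1$ for all $x\in X$, and each function $x\mapsto\varphi_n(s_x)$ lies in $c_0(X)$.*

(b) *If every $H_x$ is commensurated in $H$, then (S) can be replaced by: every $H_x$ is co-Haagerup.*

(c) *If $\Gamma$ is connected and locally finite, then (S) can be replaced by: the closure of the image of $H$ in the locally compact group $\operatorname{Aut}\Gamma$ is Haagerup.*

Condition (S) involves only the image of $H$ in $\operatorname{Aut}\Gamma$. For permutational wreath products, states are probability measures on $\{\pm1\}^X$ and the norm is total variation.

The sufficiency in (b) is close to [CSV], where it is proved for complete graphs. The new point in (b) is necessity, which extends [CI] from normal subgroups and complete graphs to commensurated subgroups and all graphs. Apart from the special cases credited above, the results are new to the best of my knowledge.

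## 2. Preliminaries

Our $L_p$-spaces are real, over standard $\sigma$-finite measure spaces. For a group $Q$, let $\mathcal K_p(Q)$ be the set of functions $\psi(q)=\|q\cdot0\|^p$ coming from affine isometric actions on $L_p$-spaces. A nonnegative function is *proper* if its sublevel sets are finite. So $Q$ has $PL_p$ exactly when $\mathcal K_p(Q)$ contains a proper function.

For $\psi\in\mathcal K_p(Q)$, the function $\psi^{1/p}$ is symmetric and subadditive. The sets $\mathcal K_p$ are stable under pullback by homomorphisms and under positive multiples. Taking $\ell_p$-sums shows that they are stable under pointwise convergent countable sums. In particular, $PL_p$ passes to subgroups and finite products.

We also use the standard induction of actions along a cocycle.

**Lemma 7.** *Let a group $Q$ act on a standard probability space $\Omega$, preserving the measure. Let $c:Q\times\Omega\to Q'$ be a measurable map to a group such that*
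$$c(qq',\omega)=c(q,\omega)\,c(q',q^{-1}\omega),\tag{1}$$
*and suppose each $c(q,\cdot)$ takes finitely many values. If $\psi\in\mathcal K_p(Q')$, then $q\mapsto\int\psi(c(q,\omega))\,d\omega$ belongs to $\mathcal K_p(Q)$.*

*Proof.* Let $\psi$ come from an action on $E$. The formula $(q\cdot F)(\omega)=c(q,\omega)\cdot F(q^{-1}\omega)$ defines an affine isometric action on the $L_p$-space $L_p(\Omega;E)$. It has the stated value of $\|q\cdot 0\|^p$. ∎

If $Q'\le Q$ has finite index, take $\Omega=Q/Q'$, a section $s$, and $c(q,\omega)=s(\omega)^{-1}q\,s(q^{-1}\omega)$. Each map $c(\cdot,\omega)$ is finite-to-one, so $PL_p$ passes from $Q'$ to $Q$.

## 3. Three cocycles

For $U\subseteq X$, let $G_U$ be the subgroup generated by the $G_x$ with $x\in U$. Let $\operatorname{lk}x$ be the set of neighbours of $x$, and let $\operatorname{st}x=\operatorname{lk}x\cup\{x\}$.

A *word* is a sequence $(g_1,\dots,g_n)$ of syllables $g_i\in G_{x_i}$. By the presentation of $G$, two words represent the same element exactly when they are related by the following moves and their inverses:

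1. delete a trivial syllable;
2. merge two consecutive syllables from the same vertex group;
3. swap two consecutive syllables whose vertices are adjacent.

A word is *reduced* if its syllables are nontrivial and, whenever $i<j$ and $x_i=x_j$, some $k$ with $i<k<j$ has $x_k\notin\operatorname{st}x_i$. Green's normal form theorem [Gr] says that every element has a reduced word, unique up to swaps. In particular, a reduced word for an element of $G_U$ uses only vertices of $U$.

Define the sets of *walls* and *sectors* by
$$T=\{(x,uG_{\operatorname{st}x}):x\in X,\ u\in G\},\qquad S=\{(x,uG_{\operatorname{lk}x}):x\in X,\ u\in G\}.$$
The set $T$ is used in [AD], and these are the hyperplanes and sectors of [Ge]. The group $W$ acts on $T$ by
$$gh\cdot(x,uG_{\operatorname{st}x})=(hx,\ g\,huh^{-1}G_{\operatorname{st}hx})\qquad(g\in G,\ h\in H),$$
and on $S$ by the same formula with links.

Given a word, put $u_i=g_1\cdots g_i$ and $u_0=1$. Attach to its $i$-th syllable the data
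$$t_i=(x_i,u_{i-1}G_{\operatorname{st}x_i}),\qquad \sigma_i^-=(x_i,u_{i-1}G_{\operatorname{lk}x_i}),\qquad \sigma_i^+=(x_i,u_iG_{\operatorname{lk}x_i}).$$

**Lemma 8.** *For a reduced word, the $n$ walls $t_i$ are distinct, and so are the $2n$ sectors $\sigma_i^\pm$.*

*Proof.* The first assertion is from [AD]. If $t_i=t_j$ with $i<j$, then $x_i=x_j$ and the reduced word $(g_i,\dots,g_{j-1})$ represents an element of $G_{\operatorname{st}x_i}$. All its vertices therefore lie in $\operatorname{st}x_i$, contradicting reducedness.

Both $\sigma_i^\pm$ map to $t_i$ under the natural map $S\to T$. They differ because $g_i\notin G_{\operatorname{lk}x_i}$. ∎

Let $W$ act on $\{0,1\}^T$ and $\{0,1\}^S$ by $(w\omega)(t)=\omega(w^{-1}t)$. These actions preserve the uniform product measures. For $w=g_1\cdots g_nh$ with $h\in H$, define
$$b(w)=\sum_{i=1}^n(\delta_{\sigma_i^+}-\delta_{\sigma_i^-}),$$
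$$\operatorname{del}(w,\omega)=g_1^{\omega(t_1)}\cdots g_n^{\omega(t_n)}\,h\in W\qquad(\omega\in\{0,1\}^T).$$
So $\operatorname{del}$ tosses one coin for each wall and deletes the syllables whose wall received $0$.

The third cocycle changes the vertex groups. Let $W'=G'\rtimes H$ be a second group of the same kind, for the same action of $H$ on $\Gamma$. Suppose we are given $a_x\in G'_x$ with $ha_xh^{-1}=a_{hx}$ for all $h$ and $x$. Define
$$\operatorname{sub}(w,\eta)=a_{x_1}^{\eta(\sigma_1^+)-\eta(\sigma_1^-)}\cdots a_{x_n}^{\eta(\sigma_n^+)-\eta(\sigma_n^-)}\,h\in W'\qquad(\eta\in\{0,1\}^S).$$

**Lemma 9.** *These three expressions do not depend on the chosen word. The maps $\operatorname{del}$ and $\operatorname{sub}$ satisfy (1), and $b(ww')=b(w)+w\,b(w')$.*

*Proof.* A move does not change the data of the syllables it does not involve. We check the three moves.

A trivial syllable has $\sigma_i^+=\sigma_i^-$ and contributes trivially to all three expressions.

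If $x_i=x_{i+1}$, then $t_i=t_{i+1}$ and $\sigma_i^+=\sigma_{i+1}^-$. The merged syllable has data $t_i,\sigma_i^-,\sigma_{i+1}^+$. In $\operatorname{del}$ the two syllables are kept or deleted together. In $b$ and $\operatorname{sub}$ their contributions telescope.

If $x_i$ and $x_{i+1}$ are adjacent, then $g_i$ and $g_{i+1}$ commute, with $g_i\in G_{\operatorname{lk}x_{i+1}}$ and $g_{i+1}\in G_{\operatorname{lk}x_i}$. So each syllable keeps its wall and both its sectors when the two are swapped. Their contributions commute. This proves independence of the word.

Now let $w=g_1\cdots g_nh$ and $w'=g'_1\cdots g'_mh'$. Then
$$ww'=g_1\cdots g_n\,(hg'_1h^{-1})\cdots(hg'_mh^{-1})\,hh'.$$
In this word, the syllable $hg'_jh^{-1}$ has vertex $hx'_j$, wall $wt'_j$ and sectors $w\sigma_j'^{\pm}$, where primes denote the data of $(g'_1,\dots,g'_m)$. This gives the identity for $b$. Since $\omega(wt'_j)=(w^{-1}\omega)(t'_j)$, it also gives (1) for $\operatorname{del}$. The same computation works for $\operatorname{sub}$, using $a_{hx}=ha_xh^{-1}$. ∎

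## 4. Proofs of Theorems 4 and 1 and the corollaries

### Proof of Theorem 4

Necessity is clear. For sufficiency, enumerate the orbits as $O_1,O_2,\dots$, and write $k(x)=k$ for $x\in O_k$. Choose a proper $\psi_H\in\mathcal K_p(H)$, and functions $\psi_k\in\mathcal K_p(W)$ that are proper on $\Sigma_{O_k}$. Below, $w=g_1\cdots g_nh$ is always written with a reduced word.

Give each sector with vertex $x$ the mass $k(x)$. This measure on $S$ is $W$-invariant. By Lemmas 8 and 9,
$$\ell(w):=\|b(w)\|_{L_p(S)}^p=2\sum_{i=1}^nk(x_i)\tag{2}$$
belongs to $\mathcal K_p(W)$.

By Lemmas 7 and 9, so does
$$\widetilde\psi_k(w)=\int\psi_k(\operatorname{del}(w,\omega))\,d\omega .$$
The walls $t_1,\dots,t_n$ are distinct. So for each $i$, with probability $2^{-n}$ the $i$-th syllable is the only one kept. Hence
$$\widetilde\psi_k(w)\ge2^{-n}\psi_k(g_ih)\qquad(1\le i\le n).\tag{3}$$

Since $W$ is countable, there are $c_k>0$ such that
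$$\Psi(w)=\psi_H(h)+\ell(w)+\sum_kc_k\widetilde\psi_k(w)$$
is finite for every $w$. Then $\Psi\in\mathcal K_p(W)$. We show that it is proper.

Suppose $\Psi(w)\le R$. Then $h$ lies in a finite set $F$ depending only on $R$. By (2), $n\le R$ and $k(x_i)\le R$ for all $i$. For $k=k(x_i)$, inequality (3) and subadditivity give
$$\psi_k(g_i)^{1/p}\le(2^RR/c_k)^{1/p}+\max_{f\in F}\psi_k(f)^{1/p}.$$
As $g_i\in\Sigma_{O_k}$ and $k\le R$, every $g_i$ lies in a finite set depending only on $R$. So there are finitely many such $w$.

For the last assertion, the natural homomorphism $W\to(\bigoplus_xG_x)\rtimes H$ is injective on $H$ and on each $\Sigma_O$. ∎

### Proof of Theorem 1

Each $G_x\rtimes H_x$ is a subgroup of $W$, which gives necessity. Conversely, suppose these groups have $PL_p$. Then $H$ has $PL_p$, because $H_x$ has finite index.

Fix an orbit $O$. Killing the vertex groups outside $O$ and making the others commute gives a homomorphism
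$$W\to Q=\Big(\prod_{x\in O}G_x\Big)\rtimes H,$$
which is injective on $\Sigma_O$. Let $H_0$ be the pointwise stabilizer of $O$. The finite-index subgroup $(\prod_{x\in O}G_x)\rtimes H_0$ of $Q$ embeds in $\prod_{x\in O}(G_x\rtimes H_x)$ by
$$((g_x)_x,h)\mapsto(g_xh)_x .$$
So $Q$ has $PL_p$. Pull back a proper action of $Q$ to $W$, and apply Theorem 4. ∎

### Proof of Corollary 2

Only sufficiency needs proof. Let $B_0\le B$ be a finite-index subgroup retracting onto $L$. Write $A=N\rtimes L$ and $B_0=M\rtimes L$. We have the standard decomposition (see [Mi])
$$P:=A*_LB_0=(N*M)\rtimes L .$$
Theorem 1, for two non-adjacent fixed vertices, shows that $P$ has $PL_p$.

The group $P$ retracts onto $B_0$, say $P=K\rtimes B_0$. Then
$$A*_LB=P*_{B_0}B=\Big(\mathop{\ast}_{bB_0\in B/B_0}bKb^{-1}\Big)\rtimes B.\tag{4}$$
Indeed, the kernel of the retraction onto $B$ acts on the Bass–Serre tree with trivial edge stabilizers. The quotient is a star, with trivial central group and leaf groups $bKb^{-1}$.

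In (4), $B$ permutes finitely many free factors, and the groups $G_x\rtimes H_x$ are conjugates of $P$. A second application of Theorem 1 finishes the proof. ∎

### Proof of Corollary 3

An even Artin group $A_V$ is given by a finite graph on $V$, with one relation $(ab)^m=(ba)^m$ for each edge $\{a,b\}$ of label $2m$. For $U\subseteq V$, killing the generators outside $U$ gives a left inverse to $A_U\to A_V$. So $A_U$ is a retract. These retractions are also used in [BMP].

If $u\neq v$ are non-adjacent, the presentation gives
$$A_V=A_{V\setminus\{u\}}*_{A_{V\setminus\{u,v\}}}A_{V\setminus\{v\}}.$$
The first assertion follows from Corollary 2 by induction on $|V|$.

FC type means that every clique defines a finite Coxeter group. Every irreducible finite Coxeter group of rank at least $3$ has a label $3$. So each clique subgroup is a direct product of copies of $\mathbb Z$ and of groups
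$$\langle a,b\mid(ab)^m=(ba)^m\rangle=\langle a,t\mid[a,t^m]=1\rangle,\qquad t=ab .$$
Such a group embeds in $\mathbb Z\times(\mathbb Z*\mathbb Z/m)$, using the exponent sum of $t$ and the quotient by the central subgroup $\langle t^m\rangle$. The latter product has $PL_p$ by Theorem 1. ∎

## 5. Graph-wreath products

In this section and the next, $W$ is a graph-wreath product. Say that an orbit $O$ is **$p$-good** if there is $\psi\in\mathcal K_p(C_\Gamma\rtimes H)$ such that $x\mapsto\psi(s_x)$ is proper on $O$.

**Proposition 10.** *The group $W$ has $PL_p$ if and only if $H$ and all the $G_x$ have $PL_p$ and every orbit is $p$-good.*

*Proof.* Suppose $\psi\in\mathcal K_p(W)$ is proper. The subgroups $H$ and $G_x$ have $PL_p$. Since $H_x$ centralizes $G_x$, we can choose $a_x\in G_x\setminus\{1\}$ with $ha_xh^{-1}=a_{hx}$. Apply Lemma 7 to the cocycle $\operatorname{sub}$ from $C_\Gamma\rtimes H$ to $W$. The resulting function takes the value $\frac12\psi(a_x)$ at $s_x$. The $a_x$ are distinct, so every orbit is $p$-good.

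For the converse, fix an orbit $O=Hx_0$ and a function $\psi$ showing that it is $p$-good. Apply Lemma 7 to the cocycle $\operatorname{sub}$ from $W$ to $C_\Gamma\rtimes H$, with $a_x=s_x$. We get $\psi_1\in\mathcal K_p(W)$ with
$$\psi_1(g)=\tfrac12\psi(s_x)\qquad(g\in G_x\setminus\{1\}).$$

Conjugation identifies each $G_x$, $x\in O$, canonically with $A=G_{x_0}$. Let $A$ act properly on an $L_p$-space $E$. The quotient $A\wr_OH$ of $W$ acts on $\ell_p(O;E)$, with $\bigoplus_OA$ acting coordinatewise and $H$ permuting the coordinates. This gives $\psi_2\in\mathcal K_p(W)$ that is proper on each $G_x$ with $x\in O$.

Then $\psi_1+\psi_2$ is proper on $\Sigma_O$, and Theorem 4 applies. ∎

Applying Proposition 10 both to $W$ and to $C_\Gamma\rtimes H$ proves **Theorem 5(a)**.

We now use two facts from Marrakchi and de la Salle [MS, Propositions 3.1 and 4.1].

* **(MS1)** If $\psi\in\mathcal K_2(H)$, then $\psi^{1/2}\in\mathcal K_1(H)$. This is the classical Gaussian construction.
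* **(MS2)** Let $\psi\in\mathcal K_r(H)$. There are a nonsingular action of $H$ on a standard measure space $(Z,\mu)$ and functions $\beta_h\in L_r(Z;\mathbb C)$ with $\|\beta_h\|_r^r=\psi(h)$ and
$$\beta_{hk}(z)=\beta_h(z)+D_h(z)^{1/r}\beta_k(h^{-1}z),\qquad D_h=\frac{dh_*\mu}{d\mu}.$$

The paper [MS] uses complex scalars. This causes no difficulty, since a real action complexifies without changing $\psi$.

**Proposition 11.** *Let $O=Hx_0$ and $L=H_{x_0}$. Suppose $\psi\in\mathcal K_r(H)$ vanishes on $L$ and induces a proper function on $H/L$. Then $O$ is $p$-good in each of the following cases:*

(i) *$r=p$ and $\Gamma$ is locally finite;*

(ii) *$1\le r<p$.*

*Proof.* In both cases the generators $s_x$ with $x\notin O$ will act trivially.

(i) Let $\psi$ come from an action on $E$. For $x=hx_0$, the point $v_x=h\cdot0$ is well defined. Let $\Omega=[0,1]^O$ with product Lebesgue measure. Call $x\in O$ a *peak* of $\omega$ if $\omega(x)>\omega(y)$ for all neighbours $y$ of $x$ in $O$. This has probability $1/(d+1)$, where the number $d$ of such neighbours does not depend on $x$.

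On $L_p(\Omega;E)$, define $(hF)(\omega)=h\cdot F(h^{-1}\omega)$ and
$$(s_xF)(\omega)=\begin{cases}2v_x-F(\omega)&\text{if $x$ is a peak of }\omega,\\ F(\omega)&\text{otherwise.}\end{cases}$$
The $s_x$ are isometric involutions with $hs_xh^{-1}=s_{hx}$. Adjacent vertices are never both peaks, so their involutions commute. We obtain an action of $C_\Gamma\rtimes H$ with
$$\|s_{hx_0}\cdot0\|^p=\frac{2^p\psi(h)}{d+1},$$
which is proper on $O$.

(ii) We start from the measure-preserving extension constructed in [MS], and add commuting sign changes to it. With the data of (MS2), let $Y=Z\times(0,\infty)\times\mathbb C$, with the product of $\mu$ and Lebesgue measures. Put
$$T_h(z,\lambda,u)=\big(h^{-1}z,\ \lambda/D_h(z),\ u+\lambda^{-1/r}\beta_h(z)\big).$$
These maps preserve the measure, and $T_{hk}=T_k\circ T_h$ almost everywhere. So $hF=F\circ T_h$ defines an action of $H$ on measurable functions.

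Let $\tau(u)=\max(0,1-|u|)$ and $f(z,\lambda,u)=\tau(u)$. For $a\in\mathbb C$,
$$\int_{\mathbb C}|\tau(u+a)-\tau(u)|^p\,du\le2\pi\min(1,|a|^p).$$
Since $p>r$, it follows that
$$\|hf-f\|_p^p\le2\pi\int_Z\int_0^\infty\min\big(1,\lambda^{-p/r}|\beta_h(z)|^p\big)\,d\lambda\,d\mu=\frac{2\pi p}{p-r}\,\psi(h).$$
Thus $H$ acts isometrically on the affine space $f+L_p(Y)$, in which we take $f$ as origin. The subgroup $L$ fixes $f$.

For $x=hx_0$, the set $Y_x=\{hf=0\}$ is therefore well defined up to null sets. Let $s_x$ act by multiplication by $1-2\cdot\mathbf 1_{Y_x}$. It preserves $f+L_p(Y)$, because
$$s_xf-f=-2f\,\mathbf 1_{Y_x}=-2(f-hf)\mathbf 1_{Y_x}\in L_p(Y).$$
The $s_x$ are commuting isometric involutions, and $ks_xk^{-1}=s_{kx}$ for $k\in H$. So $C_\Gamma\rtimes H$ acts.

If $\lambda\le2^{-r}|\beta_h(z)|^r$, then $hf(z,\lambda,\cdot)$ vanishes on the unit disc, which supports $\tau$. Integrating over these pairs $(z,\lambda)$ gives
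$$\|s_xf-f\|_p^p\ge2^{p-r}\|\tau\|_p^p\,\psi(h).$$
The right side is proper on $H/L$. ∎

**Proof of Theorem 5(b).** Take a proper action of $H$ on an $L_r$-space. A finite stabilizer $H_{x_0}$ fixes the barycentre of any of its orbits. Moving the origin to that point gives a function as in Proposition 11. So every orbit is $p$-good, and Proposition 10 applies. ∎

## 6. Proof of Theorem 6

For abelian normal subgroups, almost invariant measures on the dual group were used in [CI] and [CT]. We replace measures by states.

We need Haagerup's standard form [Haa, Lemma 2.10 and Theorem 3.2]. It represents any von Neumann algebra $M$ on a Hilbert space, with a unit vector $\xi_\varphi$ representing each normal state $\varphi$, such that
$$\|\xi_\varphi-\xi_\theta\|^2\le\|\varphi-\theta\|\le2\|\xi_\varphi-\xi_\theta\|.\tag{5}$$
It also gives a unitary representation $U$ of $\operatorname{Aut}M$ with $U_\alpha aU_\alpha^*=\alpha(a)$ and $U_\alpha\xi_\varphi=\xi_{\varphi\circ\alpha^{-1}}$.

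Take $M=C^*(C_\Gamma)^{**}$, whose normal states are the states on $C_\Gamma$. We obtain a unitary representation $\pi$ of $C_\Gamma\rtimes H$ with
$$\langle\pi(g)\xi_\varphi,\xi_\varphi\rangle=\varphi(g),\qquad\pi(h)\xi_\varphi=\xi_{h\varphi}\qquad(g\in C_\Gamma,\ h\in H).\tag{6}$$

We also use the following standard fact. Suppose $\xi_n$ are unit vectors in a unitary representation $\pi$ of a countable group $Q$, with $\|\pi(q)\xi_n-\xi_n\|\to0$ for all $q$. After passing to a subsequence,
$$\psi(q)=\sum_n\|\pi(q)\xi_n-\xi_n\|^2\tag{7}$$
is finite for all $q$ and belongs to $\mathcal K_2(Q)$.

### Part (a)

Suppose $W$ is Haagerup. Then so are $H$ and the $G_x$. By Theorem 5(a), there is a proper $\psi\in\mathcal K_2(C_\Gamma\rtimes H)$. By Schoenberg's theorem, $e^{-\psi/n}=\langle\pi_n(\cdot)\zeta_n,\zeta_n\rangle$ for unitary representations $\pi_n$ and unit vectors $\zeta_n$.

Let $\varphi_n$ be the restriction of $e^{-\psi/n}$ to $C_\Gamma$. Then $h\varphi_n$ is the vector state of $\pi_n(h)\zeta_n$, so
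$$\|h\varphi_n-\varphi_n\|\le2\|\pi_n(h)\zeta_n-\zeta_n\|\to0.$$
The other two conditions of (S) follow from $\varphi_n(s_x)=e^{-\psi(s_x)/n}$.

Conversely, assume (S) and put $\xi_n=\xi_{\varphi_n}$. By (5) and (6), these vectors are almost invariant under each $h\in H$ and each $s_x$, hence under each element of $C_\Gamma\rtimes H$. The function (7) satisfies
$$\psi(s_x)=\sum_n2\big(1-\varphi_n(s_x)\big).$$
Each term is nonnegative, and is at least $1$ for all but finitely many $x$. So $x\mapsto\psi(s_x)$ is proper. Every orbit is $2$-good, and Proposition 10 applies.

### Part (b)

If $H_x$ is co-Haagerup, some function in $\mathcal K_2(H)$ vanishes on $H_x$ and is proper on $H/H_x$. By (MS1) and Proposition 11(ii) with $r=1$, the orbit $Hx$ is $2$-good. Sufficiency follows from Proposition 10.

For necessity, assume (S), and fix $O=Hx_0$ and $L=H_{x_0}$. Restricting the states to the subgroup generated by $\{s_x:x\in O\}$ preserves (S). So we may assume $X=O$. Since $L$ is commensurated, $L$ and its conjugates have finite orbits on $X$, and hence on $C_\Gamma$.

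*Step 1: averaging.* Let $J\le H$ have finite orbits on $X$. Define $(P_J\varphi)(g)$ to be the mean of $\varphi$ over the $J$-orbit of $g$.

Any finite subset of $C_\Gamma$ is fixed pointwise by a finite-index normal subgroup of $J$. On that subset, $P_J\varphi$ is the average of the translates $j\varphi$ over a set of coset representatives. Hence $P_J$ maps states to states and does not increase norms. Also $hP_J=P_{hJh^{-1}}h$.

If $J=\bigsqcup_{i=1}^mJ'j_i$ for a finite-index subgroup $J'$, then $P_J=\frac1m\sum_iP_{J'}j_i$. Therefore
$$\|P_J\varphi_n-P_{J'}\varphi_n\|\le\max_i\|j_i\varphi_n-\varphi_n\|\to0.\tag{8}$$

*Step 2: the $L$-invariant states $\theta_n=P_L\varphi_n$ are almost $H$-invariant.* Fix $h\in H$ and put $L'=hLh^{-1}$. Then
$$\|h\theta_n-\theta_n\|\le\|P_{L'}(h\varphi_n-\varphi_n)\|+\|P_{L'}\varphi_n-P_{L\cap L'}\varphi_n\|+\|P_{L\cap L'}\varphi_n-P_L\varphi_n\|.$$
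The first term tends to $0$ by (S). The other two tend to $0$ by (8), since $L\cap L'$ has finite index in both $L$ and $L'$.

Moreover, $\theta_n(s_{x_0})=\varphi_n(s_{x_0})\to1$. The function $x\mapsto\theta_n(s_x)$ lies in $c_0(X)$, because it is obtained by averaging a $c_0$ function over the blocks of a partition into finite sets.

*Step 3: properness on $H/L$.* We may assume $\theta_n(s_{x_0})\ge3/4$ for all $n$. Form the function (7) on $H$ from the vectors $\xi_n=\xi_{\theta_n}$. By (6), it vanishes on $L$.

For each $n$, all but finitely many $x=hx_0$ satisfy $|\theta_n(s_x)|\le1/4$. On the other hand, $(h\theta_n)(s_x)=\theta_n(s_{x_0})\ge3/4$. For these $x$, inequality (5) gives $\|\pi(h)\xi_n-\xi_n\|\ge1/4$. So $\psi$ is proper on $H/L$, and $L$ is co-Haagerup.

### Part (c)

Each $H_x$ preserves the finite spheres around $x$, so it is commensurated. Let $\overline H$ be the closure in the statement. Its stabilizer $\overline H_x$ is compact and open, and $\overline H/\overline H_x=Hx$.

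An $H$-invariant kernel on $Hx$ is $\overline H$-invariant by density. So if $H_x$ is co-Haagerup, then $\overline H$ has a continuous proper conditionally negative definite function, and is Haagerup.

Conversely, take a proper continuous action of $\overline H$ on a Hilbert space. The compact group $\overline H_x$ fixes a point. The orbit of that point shows that $H_x$ is co-Haagerup. Now apply (b). ∎

## 7. Sharpness and examples

**Corollary 2 fails for two virtual retracts.** The group
$$\mathbb Z^2\rtimes SL_2(\mathbb Z)=(\mathbb Z^2\rtimes\mathbb Z/4)*_{\mathbb Z^2\rtimes\mathbb Z/2}(\mathbb Z^2\rtimes\mathbb Z/6)$$
is not Haagerup [CCJJV]. Its factors are amenable, and the edge group has finite index in both.

**One retract alone is not enough.** Let $F$ be a free group with $F/N\cong SL_3(\mathbb Z)$. By Theorem 6(b),
$$(N\times\mathbb Z/2)*_NF=\Big(\mathop{\ast}_{F/N}\mathbb Z/2\Big)\rtimes F$$
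is not Haagerup. This also shows that Theorem 1 fails for infinite orbits, even when $H$ is Haagerup.

**Doubles.** The double $H*_LH$ has index two in $H*_L(L\times\mathbb Z/2)$. So Theorem 6(a) characterizes the Haagerup property for all doubles. If $L$ is commensurated, the double is Haagerup exactly when $H$ is Haagerup and $L$ is co-Haagerup. If $L$ is a virtual retract, Corollary 2 shows that the double has $PL_p$ whenever $H$ does.

**An obstruction for faithful actions.** Let $H$ be a countable dense free subgroup of $SL_3(\mathbb Q_2)$, which exists by [BG]. It acts faithfully on the $1$-skeleton $\Gamma$ of the Bruhat–Tits building. Its closure is noncompact and has property (T). By Theorem 6(c), no graph-wreath product over this action is Haagerup.

Two questions are not settled here. The first is whether Theorem 5(b) holds with $r=p>2$ for graphs that are not locally finite. The second is whether condition (S) can depend on the edges of $\Gamma$, and not only on the $H$-set $X$.
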